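\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\conv}{conv}
\allowdisplaybreaks

\begin{document}

\title[Randomized incremental construction]{Randomized incremental construction:\\ Variance and limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the variance of the cost of the randomized incremental construction of three-dimensional convex hulls and planar Delaunay triangulations, up to absolute constants, for every large input in general position. For $n$ points its order lies between $n^2$ and $n^2\log n$, and both extremes occur. The cost is asymptotically normal if and only if the variance grows faster than $n^2$. For independent input points we give a necessary and sufficient condition for a Quicksort type strong limit theorem. The upper bound $O(n^2\log n)$ extends to all constructions of linear size.
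\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The randomized incremental construction of the convex hull of a set $P$ of $n$ points in $\bR^3$ inserts the points in uniformly random order and updates the hull after each step. A point is in conflict with a facet of the current hull if it lies beyond that facet. The \emph{cost} $T$ of a run is the number of conflicts, summed over all facets that ever appear. Planar Delaunay triangulations are a special case, where a point is in conflict with a triangle if it lies in its circumdisc. If points are replaced by keys and facets by the gaps between the keys inserted so far, then $T$ is the number of comparisons made by Quicksort.

Clarkson and Shor~\cite{CS} developed the general scheme and proved that $\bE T=O(n\log n)$; see also~\cite{GKS,Sei}. For Quicksort much more is known. The variance is of order $n^2$, and R\'egnier~\cite{Reg} and R\"osler~\cite{Roe} showed that $(T-\bE T)/n$ has a limit law, which is not normal. For hulls and triangulations the results beyond the mean have been upper tail estimates~\cite{CMS,Sen}; see~\cite{MSW} for segment intersection. Sen~\cite{Sen} records the conjecture that the cost of such constructions is concentrated around its mean. For Delaunay triangulations he bounds by $e^{-\alpha}$ the probability that the work exceeds a constant multiple of $\alpha n\log n$. Neither the order of the variance nor a limit law seems to be known, even for points distributed uniformly in a square.

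Our first aim is to find the order of the variance for every input. Let $D_r$ be the number of facets created in step $r$, which is the degree of the $r$th point at the time of its insertion. We show in Theorem~\ref{thm:var} that, up to absolute constants,
\begin{equation}\label{eq:V}
 \var T\asymp n^2V,\qquad\text{where}\quad V:=1+\sum_{r}\frac{\bE D_r^2}{r^2}.
\end{equation}
The quantity $V$ is at most of order $\log n$. For Delaunay triangulations it follows that $T/\bE T\to1$ in $L^2$, uniformly over all inputs. Our second aim is to show that $V$ also decides which kind of limit theorem holds. Along any sequence of inputs, $T$ is asymptotically normal if and only if $V\to\infty$ (Theorem~\ref{thm:clt}). For independent and identically distributed points, $(T-\bE T)/n$ converges almost surely if and only if the series in~\eqref{eq:V} converges, and the limit is then not normal (Theorem~\ref{thm:strong}). Both types of behaviour occur for Delaunay triangulations.

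In the next section we run the algorithm on Poisson input and represent its cost as the limit of a martingale. In Section~\ref{sec:fluct} we prove the three theorems, give examples, and extend the upper bound on the variance to other constructions.

\section{The construction and its martingale}\label{sec:mart}

We first collect some facts about a single insertion. We then pass to continuous time, where finite inputs and input distributions can be treated together, and bound the effect of one point. This leads to the martingale. Finally, we obtain a lower bound for the upper tail of its limit. We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$, and $a\asymp b$ if also $b\lesssim a$.

\subsection{Facets and conflicts}\label{subsec:facets}
A subset of $\bR^3$ is \emph{generic} if any four or fewer of its points are affinely independent. We allow a generic set $Z$ of at most four \emph{anchors} that are present from the start. An \emph{input} is a finite set $P$ such that $P\cup Z$ is generic and, for some linear form $\ell\neq0$,
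\begin{equation}\label{eq:sep}
 \ell(x)>\ell(z)\quad\text{for all }x\in P,\ z\in Z.
\end{equation}
A \emph{facet} of $S\subset P$ is an open halfspace that misses $S\cup Z$ and has three points of $S\cup Z$, its \emph{corners}, on its boundary. It is \emph{anchored} if one of its corners is in $Z$. Let $\cH(S)$ be the set of facets of $S$. If $P_r$ consists of the first $r$ points in a uniformly random ordering of $P$, then
\[
 T=\sum_{H\in\cH(P_0)\cup\dots\cup\cH(P_n)}\#(H\cap P),\qquad
 D_r=\#\bigl(\cH(P_r)\setminus\cH(P_{r-1})\bigr).
\]
For convex hulls we take $Z=\emptyset$. For a planar set with no three points on a line and no four on a circle we map the points stereographically to the sphere and take the pole as the anchor. Facets then correspond to the circumdiscs of the Delaunay triangles and to the empty halfplanes at the hull edges. Three further anchors may be used for a large bounding triangle.

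If $\#(S\cup Z)\ge3$ and $\conv(S\cup Z)$ has $v$ vertices, then $\#\cH(S)=2v-4$, each edge belongs to two facets, and each vertex belongs to as many facets as edges. Otherwise $\cH(S)$ is empty. Hence $D_r\le2r+4$. Given $P_r$, the last point is uniform on $P_r$, so that $\bE D_r\le3(2r+4)/r$. Therefore
\begin{equation}\label{eq:Dr}
 \bE D_r^2\lesssim r,\qquad V\lesssim\log n\quad(n\ge2).
\end{equation}

Suppose that $x\notin S$ is inserted into $S$. Let $\cH_x(S)$ be the set of facets that are created or destroyed, and let $A_x(S)$ be the number of those created. Call a pair of points \emph{isolated} in a set if it is the intersection of that set with an open halfspace, and let $N_x(S)$ be the number of $u\in S$ for which $\{u,x\}$ is isolated in $S\cup Z\cup\{x\}$.

With each $u\in S$ we associate at most five \emph{properties}: that $u$ is a vertex of $\conv(S\cup Z)$ and, for $z\in Z$, that $[u,z]$ is an edge of it. Once lost, a property is not regained by further insertions. Let $L_x(S)$ be the total number of properties that the points of $S$ lose when $x$ is inserted. For $x\in S$ we put $\cH_x(S)=\emptyset$ and $A_x(S)=N_x(S)=L_x(S)=0$.

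\begin{lemma}\label{lem:comb}
\emph{(a)} $\#\cH_x(S)\lesssim1+N_x(S)\lesssim1+A_x(S)+L_x(S)$.

\emph{(b)} $\sum_{x\in S}N_x(S\setminus\{x\})\lesssim1+\#S$.

\emph{(c)} The number of anchored facets in $\cH_x(S)$ is $\lesssim1+L_x(S)$. The same bound holds for the absolute difference between the numbers of unanchored facets created and destroyed.
\end{lemma}

\begin{proof}
The vertices of a polytope that lie in an open halfspace span a connected subgraph. Hence an isolated pair of vertices is an edge. Conversely, each edge is an isolated pair. A point that is not a vertex lies in the convex hull of four vertices, and every halfspace containing it contains one of these four. Such a point is thus in at most four isolated pairs. This gives (b).

It also gives $N_x\le4$ if $x$ is not a vertex of the new hull. If $x$ is a vertex, then each $u$ counted by $N_x$ is a vertex of the old hull, and it either becomes a neighbour of $x$ or ceases to be a vertex. This proves the second inequality in (a). For the first, note that $A_x\le N_x+4$. A destroyed facet contains $x$, and a small tilt makes it contain any prescribed corner as well, but no further point. The destroyed facets are therefore facets of the hull of at most $N_x+4$ points, and there are at most $2(N_x+4)$ of them.

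At an anchor $z$ at most two facets are created, since these share the edge $[x,z]$. At most $L_x+3$ edges at $z$ disappear, so at most $L_x+5$ facets at $z$ are destroyed. The number of vertices changes by at most $L_x+5$, and the number of facets by at most twice as much. This proves (c).
\end{proof}

\subsection{Poisson input}\label{subsec:poisson}
We consider probability measures $\mu$ of two kinds. In the \emph{finite case} $\mu$ is uniform on an input $P$ of size $n$. In the \emph{diffuse case} $\mu$ vanishes on all planes and \eqref{eq:sep} holds for $\mu$-almost all $x$; here we put $n=\infty$. Statements about a point $x$ are meant for $\mu$-almost all $x$.

Let $\eta$ be a Poisson process with intensity $dt\,\mu(dx)$ and points $(\Gamma_i,X_i)$, where $0<\Gamma_1<\Gamma_2<\cdots$. Let $(\cF_t)$ be its natural filtration and $R_t:=\{X_i:\Gamma_i\le t\}$. We write $\xi_r$ for the $r$th distinct point to arrive and $\tau_r$ for its arrival time. The sequence $(\xi_r)$ is independent of $(\tau_r)$. It is a uniformly random ordering of $P$ in the finite case and an i.i.d.\ sequence in the diffuse case. In both cases it defines $D_r$, and hence $V\in[1,\infty]$ by~\eqref{eq:V}. We have $\tau_r\ge\Gamma_r$, and $\bE\tau_r\le2r$ for $r\le n/2$.

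For $g\ge0$,
\begin{equation}\label{eq:mecke}
 t\!\int\!\bE[g(x,R_t);x\notin R_t]\,\mu(dx)\le
 \bE\sum_{x\in R_t}g(x,R_t\setminus\{x\})\le
 t\!\int\!\bE g(x,R_t\setminus\{x\})\,\mu(dx).
\end{equation}
In the diffuse case this is the Mecke equation~\cite[Chapter~4]{LPbook}. In the finite case it follows from $ye^{-y}\le1-e^{-y}\le y$ with $y=t/n$. We also use Hardy's inequalities~\cite[Theorems~327 and~328]{HLP}: the operators that send $f$ to $t^{-1}\int_0^tf(s)\,ds$ and to $\int_t^\infty f(s)\,ds/s$ are bounded on $L^k(0,\infty)$ for $1<k<\infty$.

Let $\pi(u,x,t)$ be the probability that some open halfspace contains $u$ and $x$ and misses $R_t\cup Z$, and put
\[
 p_x(t):=\int\pi(u,x,t)\,\mu(du),\qquad d_x(t):=p_x(t/14)+\frac1{1+t}.
\]
Both functions decrease in $t$, and $d_x\le2$. Finally, with $0^0=1$, let
\[
 W_j(S):=\sum_{H\in\cH(S)}\mu(H)^j,\qquad W_{j,x}(S):=\sum_{H\in\cH_x(S)}\mu(H)^j.
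\]
We call $\mu(H)$ the \emph{weight} of $H$. The next proof combines sample splitting, as in~\cite{Dev}, with the sampling argument of~\cite{CS}.

\begin{lemma}\label{lem:mom}
\emph{(a)} $\|W_{j,x}(R_t)\|_4\lesssim(1+t)^{1-j}d_x(t)$ for $j=0,1,2$.

\emph{(b)} $tp_x(t)\le1+\bE N_x(R_t)$ and $\int d_x(t)\,\mu(dx)\lesssim1/(1+t)$.
\end{lemma}

\begin{proof}
We write out the finite case. In the diffuse case the multivariate Mecke equation gives the same formulas, with $t\,\mu(du)$ in place of the probability $1-e^{-t/n}$ that $u\in R_t$, and with $1$ in place of the other factors $e^{\pm t/n}$.

For $u\ne x$ let $\pi^\circ(u,x,t)$ be defined like $\pi$, but with $R_t\setminus\{u,x\}$ in place of $R_t$. Then $\pi=e^{-2t/n}\pi^\circ$. If distinct points $u_1,\dots,u_k$ are all counted by $N_x(R_t)$, then they belong to $R_t$, the point $x$ does not, and each pair $\{u_i,x\}$ is isolated. Conditioning on the presence of the $u_i$ only makes isolation less likely. Choose $k$ disjoint subintervals of $[0,t]$ of length $t/(2k)$, and test the $i$th pair only against the anchors and the arrivals in the $i$th subinterval. These tests are independent, so the probability in question is at most
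\[
 (t/n)^ke^{-t/n}\prod_{i=1}^k\pi^\circ\Bigl(u_i,x,\frac t{2k}\Bigr)=(t/n)^k\prod_{i=1}^k\pi\Bigl(u_i,x,\frac t{2k}\Bigr).
\]
The $k$th factorial moment of $N_x(R_t)$ is thus at most $(tp_x(t/(2k)))^k$. With $a:=(1+t)d_x(t)\ge1$, Lemma~\ref{lem:comb}(a) gives $\bE W_{0,x}(R_t)^7\lesssim a^7$ and $\bE W_{0,x}(R_{t/2})\lesssim a$.

A halfspace $H$ that can belong to $\cH_x(R_t)$ does so with probability
\[
 (1-e^{-t/n})^ie^{-t\mu(H\cup\{x\})},
\]
where $i\le3$ is the number of its corners outside $Z\cup\{x\}$. This is at most $8e^{-t\mu(H)/2}$ times the corresponding probability at time $t/2$. As $\mu(H)\le1$, we obtain $\bE W_{8j,x}(R_t)\lesssim(1+t)^{-8j}a$. H\"older's inequality gives $W_{j,x}^8\le W_{0,x}^7W_{8j,x}$. Hence, by Cauchy--Schwarz,
\[
 \bE W_{j,x}(R_t)^4\le\bigl(\bE W_{0,x}(R_t)^7\;\bE W_{8j,x}(R_t)\bigr)^{1/2}\lesssim(1+t)^{-4j}a^4.
\]

For (b) we use $\pi(x,x,t)\le e^{-t/n}$ to get
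\[
 \bE N_x(R_t)=\sum_{u\ne x}(1-e^{-t/n})e^{t/n}\pi(u,x,t)\ge tp_x(t)-1.
\]
By~\eqref{eq:mecke} and Lemma~\ref{lem:comb}(b), $\int\bE N_x(R_t)\,\mu(dx)\lesssim1$ for $t\ge1$. Together with $p_x\le1$ this gives the second bound.
\end{proof}

We now relate $d$ to $V$. For a function $f=f_x(t)$ write
\[
 I(f):=\int_0^\infty\!\!\int f_x(t)^2\,\mu(dx)\,dt,
\]
and let $a_x(t):=\bE A_x(R_t)/(1+t)$ and $\lambda_x(t):=\bE L_x(R_t)/t$.

\begin{lemma}\label{lem:equiv}
We have $I(\lambda)\le25$ and $V\asymp I(d)\asymp1+I(a)$.
\end{lemma}

\begin{proof}
Let $L_{u,x}(S)$ be the number of properties of $u$ that hold in $S\cup\{u\}$ but not in $S\cup\{u,x\}$. By~\eqref{eq:mecke},
\[
 \lambda_x(t)\le\int\bE L_{u,x}(R_t)\,\mu(du)\le5.
\]
For fixed $u$, the integral of $\bE L_{u,x}(R_t)$ with respect to $\mu(dx)\,dt$ is the expected number of properties that $u$ loses along the process $R_t\cup\{u\}$. This is at most $5$, so $I(\lambda)\le25$.

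Lemmas~\ref{lem:comb}(a) and~\ref{lem:mom}(b) give $p_x(t)\lesssim(1+t)^{-1}+a_x(t)+\lambda_x(t)$, and hence $1\le I(d)\lesssim1+I(a)$. Further, by Jensen's inequality and Lemma~\ref{lem:mom}(a),
\[
 I(a)\le\int_0^\infty\!\!\int\frac{\bE A_x(R_t)^2}{(1+t)^2}\,\mu(dx)\,dt\lesssim I(d).
\]
The middle term equals $\sum_r\bE D_r^2\;\bE(1+\tau_r)^{-2}$. Here $\bE(1+\tau_r)^{-2}\lesssim r^{-2}$ for all $r$, and Jensen's inequality gives the reverse bound for $r\le n/2$. By~\eqref{eq:Dr}, the terms with $r>n/2$ contribute only $O(1)$ to $V$.
\end{proof}

\subsection{Projections}\label{subsec:proj}
Let $Y_t$ be the total weight of the facets destroyed by time $t$. Then $Y_t^+:=Y_t+W_1(R_t)$ is the total weight of the facets that have appeared by that time. By Lemma~\ref{lem:mom}, its mean $y(t):=\bE Y_t^+$ satisfies
\begin{equation}\label{eq:mean}
 y(0)\le4,\qquad 0\le y(t)-y(s)\lesssim\log\frac{1+t}{1+s}\quad(s\le t).
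\end{equation}
We regard the cost as a function of the input process and project it on the natural filtration; see~\cite{GM} for this technique in connection with path lengths of random trees. The Clark--Ocone formula~\cite[Theorem~1.1]{LP} states that a square integrable function $F$ of $\eta$ satisfies
\begin{equation}\label{eq:CO}
 F-\bE F=\int\bE\bigl[F(\eta+\delta_{(t,x)})-F(\eta)\,\big|\,\cF_{t-}\bigr]\,\hat\eta(dt,dx),
\end{equation}
where $\hat\eta$ is the compensated process.

Inserting $x$ into $S$ destroys the weight
\[
 B_x(S):=\sum_{H\in\cH(S),\,x\in H}\mu(H),\qquad\text{and}\qquad\int B_x(S)\,\mu(dx)=W_2(S).
\]
Thus $Y_t$ has the compensator $\int_0^tW_2(R_s)\,ds$. An extra point $x$ at time $t$ destroys the weight $B_x(R_t)$ at once and replaces $R_s$ by $R_s\cup\{x\}$ afterwards. For $h<\infty$, formula~\eqref{eq:CO} therefore gives
\begin{equation}\label{eq:J}
\begin{split}
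 Y_h-\bE Y_h&=\int J^h_x(t)\,\hat\eta(dt,dx),\\
 J_x^h(t)&:=B_x(R_t)+\int_t^h\bE\bigl[W_2(R_s\cup\{x\})-W_2(R_s)\,\big|\,R_t\bigr]\,ds,
\end{split}
\end{equation}
with $J_x^h(t):=0$ for $t>h$. In stochastic integrals $R_t$ is to be read as $R_{t-}$. We write $J$ for $J^\infty$ and put $q_t:=\int J_x(t)^2\,\mu(dx)$. Note that $q_t$ is a function of $R_t$.

\begin{proposition}\label{prop:mart}
Suppose that $V<\infty$. Then $M_t:=\int_{[0,t]\times\bR^3}J\,d\hat\eta$ is an $L^2$-bounded martingale, and $Y_h-\bE Y_h\to M_\infty$ in $L^2$ as $h\to\infty$. Further,
\begin{equation}\label{eq:q}
 \|q_t\|_2\lesssim\frac1{1+t},\qquad
 \int_0^\infty\|q_t\|_2\,dt\lesssim V,\qquad
 \int_0^\infty\!\!\int\bE|J_x(t)|^3\,\mu(dx)\,dt\lesssim V.
\end{equation}
In particular, $\var M_\infty\lesssim V$. In the finite case $M_\infty=(T-\bE T)/n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mom}(a), uniformly in $h\le\infty$,
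\[
 \|J_x^h(t)\|_4\lesssim e_x(t):=d_x(t)+\int_t^\infty\frac{d_x(s)}{1+s}\,ds.
\]
Lemma~\ref{lem:mom}(b) and $d\le2$ give $\int d_x(s)^2\,\mu(dx)\lesssim1/(1+s)$. Applying Minkowski's inequality twice, we get
\[
 \|q_t\|_2\lesssim\int e_x(t)^2\,\mu(dx)\lesssim\frac1{1+t}.
\]
Hardy's inequality and Lemma~\ref{lem:equiv} show that $\iint e^k\lesssim\iint d^k\lesssim V$ for $k=2,3$. This proves~\eqref{eq:q}.

The norm $\|J_x^h(t)-J_x(t)\|_2$ is $\lesssim e_x(t)$ and tends to $0$ as $h\to\infty$. The It\^o isometry and dominated convergence give the $L^2$-limit. In the finite case every facet of positive weight is eventually destroyed, so $Y_h\uparrow T/n$.
\end{proof}

We also need the fact that $R_t$ forgets its early points. The following bound is a variant of the maximal correlation inequality in~\cite{DKS}.

\begin{lemma}\label{lem:mix}
If $G$ is a square integrable function of $R_t$ and $0<s\le t$, then
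$\var\bE[G|\cF_s]\le2(s/t)\var G$.
\end{lemma}

\begin{proof}
For $i=1,\dots,\lfloor t/s\rfloor$ take the conditional expectation of $G-\bE G$ given the arrivals in $((i-1)s,is]$. These variables are centred, independent and identically distributed. By Bessel's inequality their variances add up to at most $\var G$.
\end{proof}

\subsection{Sorted initial segments}\label{subsec:sorted}
Quicksort is slow if its first pivots arrive in increasing order. The same is true here, for every input.

\begin{lemma}\label{lem:sorted}
There is an absolute constant $k_0$ with the following property. If $V<\infty$, $k_0\le k\le n/2$, and $m$ is a median of $M_\infty$, then
\[
 \bP\bigl(M_\infty\ge m+k/4\bigr)\ge\frac1{4\,k!}.
\]
\end{lemma}

\begin{proof}
In the finite case we may perturb $\ell$ in~\eqref{eq:sep} so that it is injective on $P$. Let $C_k$ be the total weight of the facets that appear up to step $k$. Let $C_k^*$ be the same quantity if $\xi_1,\dots,\xi_k$ are inserted in increasing order of $\ell$ instead.

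In the sorted order the point $u$ inserted in step $r\ge3$ maximizes $\ell$ on the current hull. If this hull is three-dimensional, then the complement of the union of the facets at $u$ is the tangent cone at $u$, which lies in $\{\ell\le\ell(u)\}$. If the hull is a triangle, then its two facets cover everything but a plane. In both cases the new facets cover $\{\ell>\ell(u)\}$ up to a $\mu$-null set. Hence
\[
 C_k^*\ge\sum_{i=1}^k\mu\bigl(\ell>\ell(\xi_i)\bigr)-2.
\]
The sum has mean at least $k/2-1$ and variance at most $k/4$. For large $k$ it follows that $\bP(C_k^*\ge k/3)\ge7/8$. On the other hand, $C_k\le Y^+_{32k}$ unless $\tau_k>32k$, which has probability at most $1/16$. By~\eqref{eq:mean} and Markov's inequality, $\bP(C_k\le k/12)\ge7/8$ for large $k$. Thus $M^*:=M_\infty-C_k+C_k^*$ satisfies $\bP(M^*\ge m+k/4)\ge1/4$.

On $\{\tau_k\le h\}$ the variable $Y_h-C_k$ is invariant under permutations of $\xi_1,\dots,\xi_k$. Letting $h\to\infty$ we see that $M^*$ is invariant too. It is therefore independent of the event that these points arrive in sorted order. This event has probability $1/k!$, and on it $M_\infty=M^*$.
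\end{proof}

\section{Fluctuations of the cost}\label{sec:fluct}

We first treat arbitrary finite inputs, where the only randomness is that of the algorithm, and then turn to independent input points. Throughout, $n_0:=2k_0$.

\subsection{The variance}\label{subsec:var}
The difficulty in a lower bound is that an expensive insertion might be offset by savings later on. We rule this out by showing that the mean degree of a point can be recovered from the way in which the mean cost depends on the arrival time of that point.

\begin{theorem}\label{thm:var}
For all inputs of size $n\ge n_0$,
\[
 \var T\asymp n^2V=n^2\Bigl(1+\sum_{r=1}^n\frac{\bE D_r^2}{r^2}\Bigr).
\]
In particular, $n^2\lesssim\var T\lesssim n^2\log n$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:mart} gives $\var T\lesssim n^2V$, and Lemma~\ref{lem:sorted} with $k=k_0$ gives $\var T\gtrsim n^2$. By Lemma~\ref{lem:equiv} it remains to prove that
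\begin{equation}\label{eq:goal}
 I(a)\lesssim1+n^{-2}\var T.
\end{equation}
The time change $s=1-e^{-t/n}$ turns the first arrival times into independent uniform variables $U_x$, $x\in P$. Let $g_x(s):=\bE[T|U_x=s]$ and $\sigma_x^2:=\var g_x(U_x)$. By Bessel's inequality,
\begin{equation}\label{eq:bessel}
 \sum_{x\in P}\sigma_x^2\le\var T.
\end{equation}

Fix $x$ and let $S_s:=\{u\ne x:U_u\le s\}$. We work on $0<s\le1/2$ and write $\|\cdot\|$ for the norm of $L^2(0,1/2)$. In this range $t\asymp ns$ and $dt/ds\asymp n$. Also $\bE L_x(R_t)=(1-s)\bE L_x(S_s)$, and likewise for $A_x$. Hence, by Lemma~\ref{lem:equiv},
\begin{equation}\label{eq:chi}
 \chi_x(s):=\min(n,1/s)+\frac{\bE L_x(S_s)}s\qquad\text{satisfies}\qquad\sum_{x\in P}\|\chi_x\|^2\lesssim n^2.
\end{equation}

Consider an open halfspace $H$ that misses $Z$ and has three corners in $P\cup Z$. Let $w:=\#(H\cap P)$, and let $j$ be the number of its corners in $P\setminus\{x\}$. It appears as a facet if and only if all its corners in $P$ arrive before all points of $H\cap P$. Given $U_x=s$, this has probability $\int_s^1v^jw(1-v)^{w-1}\,dv$ if $x$ is a corner and $w\ge1$. The probability is $\int_0^sjv^{j-1}(1-v)^{w-1}\,dv$ if $x\in H$ and $j\ge1$. In all other cases it does not depend on $s$. Therefore
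\begin{equation}\label{eq:gprime}
 g_x'(s)=\sum_{H:\,x\in H}jws^{j-1}(1-s)^{w-1}-\sum_{H:\,x\text{ corner}}w^2s^j(1-s)^{w-1}.
\end{equation}

Let $\tilde g$ be the contribution of the anchored halfspaces to $g_x$. For each $H$ in~\eqref{eq:gprime},
\[
 s^j(1-s)^{w-1}\lesssim e^{-sw/2}\,\bP\bigl(H\in\cH_x(S_{s/2})\bigr).
\]
Both $we^{-sw/2}$ and $sw^2e^{-sw/2}$ are $\lesssim\min(n,1/s)$. Lemma~\ref{lem:comb}(c) now gives $s|\tilde g'(s)|\lesssim\chi_x(s/2)$, so $\|\tilde g-\tilde g(1/2)\|\lesssim\|\chi_x\|$ by Hardy's inequality. Consequently
\begin{equation}\label{eq:psi}
 \psi:=g_x-\bE T-\tilde g+\tilde g(1/2)\qquad\text{satisfies}\qquad\|\psi\|\lesssim\sigma_x+\|\chi_x\|,
\end{equation}
and $\psi'$ is the unanchored part of~\eqref{eq:gprime}.

From now on sums run over unanchored $H$ only. Thus $j=2$ if $x$ is a corner and $j=3$ if $x\in H$. The mean numbers of unanchored facets created and destroyed when $x$ is inserted into $S_s$ are
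\[
 \alpha_x(s)=\sum_{x\text{ corner}}s^2(1-s)^w,\qquad\beta_x(s)=\sum_{x\in H}s^3(1-s)^{w-1}.
\]
Both numbers vanish if $S_s$ is empty, and $\bP(S_s\ne\emptyset)\le\min(ns,1)$. Lemma~\ref{lem:comb}(c) thus gives
\begin{equation}\label{eq:ab}
 |\alpha_x(s)-\beta_x(s)|\lesssim s\chi_x(s).
\end{equation}
Put
\[
 \phi(s):=3\sum_{x\in H}(1-s)^w-\sum_{x\text{ corner}}w(1-s)^w.
\]
Termwise differentiation shows that
\begin{equation}\label{eq:ode}
 \psi'=-s^2\phi',\qquad(s\alpha_x)'=\frac{s^3\phi}{1-s}+3(\alpha_x-\beta_x).
\end{equation}
By the first identity there is a constant $\kappa$ such that
\[
 \phi(s)=\kappa-\frac{\psi(s)}{s^2}+2\int_s^{1/2}\frac{\psi(v)}{v^3}\,dv.
\]
Hence $|\phi(s)-\kappa|\le\bar\psi(s)/s^2$, where $\bar\psi(s):=|\psi(s)|+2\int_s^{1/2}|\psi(v)|\,dv/v$. By Hardy's inequality, $\|\bar\psi\|\lesssim\|\psi\|$. We integrate the second identity in~\eqref{eq:ode} from $0$ to $s$ and use~\eqref{eq:ab} to obtain
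\[
 \biggl|\frac{\alpha_x(s)}s-\frac\kappa{s^2}\int_0^s\frac{v^3}{1-v}\,dv\biggr|
 \lesssim\frac1s\int_0^s\bigl(\bar\psi(v)+\chi_x(v)\bigr)\,dv.
\]
At $s=1/2$ this gives $|\kappa|\lesssim\alpha_x(1/2)+\|\psi\|+\|\chi_x\|$. Another application of Hardy's inequality, together with~\eqref{eq:psi}, now yields
\[
 \|\alpha_x(s)/s\|\lesssim\sigma_x+\|\chi_x\|+\alpha_x(1/2).
\]

We have $A_x\lesssim n$, and $\int\bE A_x(R_t)\,\mu(dx)\lesssim1$ by Lemma~\ref{lem:mom}. Taking $t=n\log2$ we get $\sum_x\alpha_x(1/2)^2\lesssim n^2$. With~\eqref{eq:bessel} and~\eqref{eq:chi} it follows that
\[
 \sum_{x\in P}\|\alpha_x(s)/s\|^2\lesssim\var T+n^2.
\]
An insertion creates at most eight anchored facets, so $a_x(t)\le\alpha_x(s)/(ns)+8/(1+t)$. The range $t\le n\log2$ therefore contributes $\lesssim1+n^{-2}\var T$ to $I(a)$. For larger $t$ the two bounds on $A_x$ give $\int a_x(t)^2\,\mu(dx)\lesssim n/t^2$, which contributes $O(1)$. This proves~\eqref{eq:goal}.
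\end{proof}

Squared degrees already appear in~\cite{Sen}, where the sum of the second moments of the individual step costs is shown to be $O(n^2\log n)$ for Delaunay triangulations. That sum is used there to bound the quadratic variation of a martingale, under the assumption that the law of a step cost does not depend on the current sample. The integral term in~\eqref{eq:J} accounts for this dependence.

\subsection{Asymptotic normality}\label{subsec:clt}
Let $T^*:=(T-\bE T)/\sqrt{\var T}$, and let $\zeta$ be a standard normal variable.

\begin{theorem}\label{thm:clt}
\emph{(a)} For all inputs of size $n\ge n_0$ and all bounded $f$ with three bounded continuous derivatives,
\[
 |\bE f(T^*)-\bE f(\zeta)|\lesssim\|f'''\|_\infty\,V^{-1/2}.
\]
\emph{(b)} Along a sequence of inputs with $n\to\infty$, $T^*$ converges in distribution to $\zeta$ if and only if $V\to\infty$, that is, if and only if $n^{-2}\var T\to\infty$.
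\end{theorem}

\begin{proof}
Let $\sigma(t)^2:=\int_t^\infty\bE q_s\,ds$ and $\sigma:=\sigma(0)$. By Theorem~\ref{thm:var}, $\sigma^2=\var M_\infty\asymp V$. After rescaling $f$ it is thus enough for (a) to show that
\begin{equation}\label{eq:smooth}
 |\bE f(M_\infty)-\bE f(\sigma\zeta)|\lesssim V\qquad\text{if }\|f'''\|_\infty\le1.
\end{equation}
The functions $f_t(z):=\bE f(z+\sigma(t)\zeta)$ satisfy $\partial_tf_t=-\frac12(\bE q_t)f_t''$ and $\|f_t'''\|_\infty\le1$. It\^o's formula for $f_t(M_t)$ shows that the difference in~\eqref{eq:smooth} equals
\[
 \int_0^\infty\bE\Bigl[\partial_tf_t(M_t)+\int\bigl(f_t(M_t+J_x(t))-f_t(M_t)-J_x(t)f_t'(M_t)\bigr)\,\mu(dx)\Bigr]dt.
\]
By Taylor's theorem and the last bound in~\eqref{eq:q}, this is
\[
 \frac12\int_0^\infty\cov\bigl(f_t''(M_t),q_t\bigr)\,dt+O(V).
\]
Fix $t$ and put $t_k:=2^{-k}t$. In $L^2$ we have
\[
 f_t''(M_t)-f_t''(0)=\sum_{k\ge0}\bigl(f_t''(M_{t_k})-f_t''(M_{t_{k+1}})\bigr).
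\]
The $k$th term is $\cF_{t_k}$-measurable. Its $L^2$-norm is at most $\|M_{t_k}-M_{t_{k+1}}\|_2$, which is $\lesssim1$ by the first bound in~\eqref{eq:q}. By Lemma~\ref{lem:mix}, its covariance with $q_t$ is $\lesssim2^{-k/2}\|q_t\|_2$ in absolute value. Summing over $k$ and using the second bound in~\eqref{eq:q} we obtain~\eqref{eq:smooth}.

Part (a) implies that the condition in (b) is sufficient. Now suppose that $T^*$ converges in distribution to $\zeta$ while $V$ stays bounded along a subsequence. Along a further subsequence $\sigma$ tends to some $c\in(0,\infty)$. Then $M_\infty$ converges in distribution to $c\zeta$, and its medians tend to $0$. Lemma~\ref{lem:sorted} gives $\bP(c\zeta\ge k/4)\ge1/(4\,k!)$ for all $k\ge k_0$, which is false for large $k$.
\end{proof}

\subsection{The strong limit}\label{subsec:strong}
Now let $\mu$ be diffuse, and let $T_n$ be the cost for the input $\{X_1,\dots,X_n\}$, inserted in this order. Here $V$ is the infinite series in~\eqref{eq:V}.

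\begin{lemma}\label{lem:as}
If $V<\infty$, then $Y_t^+-y(t)\to M_\infty$ almost surely and in $L^2$.
\end{lemma}

\begin{proof}
The function $v(t):=\int d_x(t)^2\,\mu(dx)$ is decreasing, and it is integrable by Lemma~\ref{lem:equiv}. From~\eqref{eq:CO}, Jensen's inequality and Lemma~\ref{lem:mom}(a) we get
\[
 \var W_1(R_t)\lesssim tv(t),\qquad\var W_2(R_t)\lesssim v(t)/t.
\]
Projecting $Y_h-\bE Y_h$ on $\cF_t$ and letting $h\to\infty$ gives
\[
 M_t=Y_t-\bE Y_t+\int_t^\infty\bigl(\bE[W_2(R_s)|\cF_t]-\bE W_2(R_s)\bigr)\,ds.
\]
By Lemma~\ref{lem:mix} the integral has $L^2$-norm $\lesssim\int_t^\infty(t/s)^{1/2}(v(s)/s)^{1/2}\,ds$. Using Cauchy--Schwarz and $tv(t)\le2\int_{t/2}^tv(s)\,ds$ we arrive at
\[
 \|Y_t^+-y(t)-M_t\|_2^2\lesssim\int_{t/2}^\infty(t/s)^{1/2}v(s)\,ds.
\]
The right hand side tends to $0$, and it is summable along $t=\theta^k$ for every $\theta>1$. This gives convergence in $L^2$, and almost sure convergence along these sequences. Since $Y^+$ is increasing and $y(\theta t)-y(t)\lesssim\log\theta$ by~\eqref{eq:mean}, we conclude by letting $\theta\downarrow1$ along a sequence.
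\end{proof}

\begin{theorem}\label{thm:strong}
\emph{(a)} If $V<\infty$ then, as $n\to\infty$,
\[
 \frac{T_n-\bE T_n}n\;\to\;M_\infty=\int J_x(t)\,\hat\eta(dt,dx)
\]
almost surely and in $L^2$. The limit is neither constant nor normal.

\emph{(b)} If $V=\infty$, then there are no constants $b_n$ for which $(T_n-b_n)/n$ is tight. Instead, almost surely, the standardized conditional law of $T_n$ given the set $\{X_1,\dots,X_n\}$ converges to the standard normal law.
\end{theorem}

\begin{proof}
Suppose that $V<\infty$. Let $G_x(t)$ be the number of facets that contain $x$ and have appeared by time $t$, and let $\nu(t):=\#R_t$. Then $T_{\nu(t)}=\sum_{\Gamma_i\le t}G_{X_i}(\Gamma_i-)$ and $\int G_x(t)\,\mu(dx)=Y_t^+$. Hence
\begin{equation}\label{eq:Tnu}
 T_{\nu(t)}=\int_0^tY_s^+\,ds+K_t,\qquad K_t:=\int_{[0,t]\times\bR^3}G_x(s-)\,\hat\eta(ds,dx).
\end{equation}

At most $W_{0,x}(R_t)$ of the facets counted by $G_x(t)$ are still present. The number of the others grows by $\Delta(u):=\#\{H\in\cH(R_{s-}):x,u\in H\}$ if $u$ arrives at time $s$. Here $\int\Delta\,d\mu\le W_{1,x}$ and $\int\Delta^2\,d\mu\le W_{0,x}W_{1,x}$, both evaluated at $R_{s-}$. We split this number into its compensator and a martingale, and Lemma~\ref{lem:mom}(a) gives
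\[
 \bE G_x(t)^2\lesssim(1+t)^2d_x(t)^2+\Bigl(\int_0^td_x(s)\,ds\Bigr)^2+\int_0^t(1+s)d_x(s)^2\,ds.
\]
By Hardy's inequality and Fubini's theorem, the function $\gamma(t):=\int\bE G_x(t)^2\,\mu(dx)$ satisfies
\[
 \int_0^\infty\frac{\gamma(t)}{(1+t)^2}\,dt\lesssim I(d)<\infty.
\]
The martingale $\int_0^t(1+s)^{-1}dK_s$ is thus bounded in $L^2$, and Kronecker's lemma gives $K_t/t\to0$ almost surely. As $\gamma$ is increasing we also have $\gamma(t)=o(t)$, so $\bE K_t^2=o(t^2)$. With $\bar y(t):=t^{-1}\int_0^ty(s)\,ds$ it follows from~\eqref{eq:Tnu} and Lemma~\ref{lem:as} that
\begin{equation}\label{eq:poislim}
 T_{\nu(t)}/t-\bar y(t)\to M_\infty\quad\text{almost surely and in }L^2.
\end{equation}

The numbers $\delta_m:=\bE(T_{m+1}-T_m)^2=\int\bE G_x(\Gamma_m)^2\,\mu(dx)$ increase with $m$. The process $\nu$ is independent of $(X_i)$, so $\gamma(m)\ge\bP(\nu(m)\ge m)\,\delta_m$ and hence $\delta_m=o(m)$. Conditioning on $\nu(n)$ and using Minkowski's inequality we get
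\[
 \bE(T_{\nu(n)}-T_n)^2\le\bE\bigl[(\nu(n)-n)^2\,\delta_{\max(\nu(n),n)}\bigr]=o(n^2).
\]
Thus $T_n/n-\bar y(n)\to M_\infty$ in $L^2$, and in particular $\bE T_n/n-\bar y(n)\to0$.

For the almost sure statement take $t=\Gamma_n$ in~\eqref{eq:poislim}. We may then replace $\Gamma_n$ by $n$, because $\Gamma_n/n=1+O(n^{-1/3})$ almost surely, while \eqref{eq:mean} gives $\bar y(t)=O(\log t)$ and $|\bar y(t)-\bar y(s)|\lesssim|\log(t/s)|$. Lemma~\ref{lem:sorted} excludes constant and normal limits.

For (b) we condition on the set $\{X_1,\dots,X_n\}$. It is almost surely an input, and the order of its points is uniformly random. For fixed $r$ the conditional mean of $D_r^2$ is a $U$-statistic with bounded kernel, so it converges to $\bE D_r^2$ almost surely. By Fatou's lemma the value of~\eqref{eq:V} for this input tends to infinity almost surely. Theorem~\ref{thm:clt} gives the conditional limit law. By Theorem~\ref{thm:var} the conditional standard deviation divided by $n$ tends to infinity. Hence $\bP(|T_n-b_n|\le cn)\to0$ for all $c$ and all $(b_n)$.
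\end{proof}

Part (a) is the geometric counterpart of the Quicksort limit theorem in~\cite{Reg,Roe}. Part (b) has no counterpart in sorting, where each step creates exactly two gaps.

\subsection{Delaunay triangulations}\label{subsec:del}
Let the pole be the only anchor. As soon as $\#R_t\ge2$, every point of $P\setminus R_t$ lies in some facet. Hence $\bE W_1(R_t)\gtrsim1$ for $1\le t\le n$ and $n\ge n_0$. By Cauchy--Schwarz,
\[
 \bE T=n\int_0^\infty\bE W_2(R_t)\,dt\ge n\int_1^n\frac{(\bE W_1(R_t))^2}{\bE W_0(R_t)}\,dt\gtrsim n\log n.
\]
Theorem~\ref{thm:var} therefore gives, uniformly over all planar inputs of size $n\ge n_0$,
\[
 \bE\Bigl(\frac T{\bE T}-1\Bigr)^2\lesssim\frac1{\log n}.
\]
The next result shows that both regimes occur.

\begin{proposition}\label{prop:ex}
\emph{(a)} If $\mu$ is concentrated on a planar convex body and has a density there that is bounded away from $0$ and $\infty$, then $V<\infty$.

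\emph{(b)} There are planar inputs of every even size $n$ with $V\asymp\log n$. There is also a planar distribution that vanishes on lines and circles and has $V=\infty$.
\end{proposition}

\begin{proof}
In (a) the constants may depend on $\mu$. Halfspaces that miss the pole correspond to open discs and halfplanes. Suppose that $u$ has distance at least $\epsilon$ from $x$ and from the boundary of the body. A disc or halfplane that contains $u$ and $x$ contains a disc of diameter $\epsilon$ that covers $u$. This smaller disc lies in the body. It contains a square of the grid of mesh $\epsilon/4$, and for given $u$ there are only boundedly many candidates for this square. Hence $p_x(t)=O(\epsilon+e^{-ct\epsilon^2})$ uniformly in $x$. With $\epsilon=t^{-1/3}$ and Lemma~\ref{lem:mom}(b) we get $\int d_x(t)^2\,\mu(dx)=O(t^{-4/3})$. Lemma~\ref{lem:equiv} now gives $V<\infty$.

For (b) consider the parabolic arcs
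\[
 \Lambda_1=\{(s,-\epsilon s^2):|s|\le1\},\qquad\Lambda_2=\{(\epsilon t^2,t):2\le t\le3\}.
\]
For $u\in\Lambda_1$ and $x\in\Lambda_2$ take the circle through $x$ that is tangent to $\Lambda_1$ at $u$ from above. The rest of $\Lambda_1$ lies below the tangent line, and thus outside the circle. For $\epsilon=0$ the centre has height $(s^2+t^2)/(2t)\le5/3$, so the distance from the centre has a positive derivative along $\Lambda_2$. By compactness this remains true for all $u$ and $x$ if $\epsilon>0$ is small. The points of $\Lambda_2$ above $x$ are then outside the circle too.

In a generic finite subset of the two arcs, the lowest point on $\Lambda_2$ is therefore a Delaunay neighbour of all points on $\Lambda_1$. Take a generic input with $n/2$ points on each arc, or the equal mixture of the uniform distributions on the arcs. Let $N$ be the number of the first $r$ points that lie on $\Lambda_1$. Given the set of these $r$ points, and if $N<r$, the last one is the lowest on $\Lambda_2$ with probability $1/r$. Since $\bE N(r-N)\ge r(r-1)/4$, we obtain
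\[
 \bE D_r^2\ge r^{-1}\,\bE[N^2;N<r]\gtrsim r\qquad(r\ge2).
\]
Together with~\eqref{eq:Dr} this proves (b).
\end{proof}

For uniform points in a square or a disc, Theorem~\ref{thm:strong} thus gives a non-normal strong limit and $\var T_n\sim cn^2$ with $0<c<\infty$. Averaging over such samples shows that there are inputs of all sizes with bounded $V$, so both bounds in Theorem~\ref{thm:var} are attained. For the inputs in (b) the cost is asymptotically normal, with fluctuations of order $n\sqrt{\log n}$.

\subsection{Other constructions}\label{subsec:general}
In the abstract setting of~\cite{CS}, $P$ is any set of $n$ objects. Each of finitely many \emph{configurations} $H$ has a defining set of at most $b$ objects and a conflict set that is disjoint from it. The set $\cH(S)$ consists of the configurations whose defining set lies in $S$ and whose conflict set misses $S$. The cost $T$ is the total size of the conflict sets of all configurations that appear. We say that the construction has \emph{linear size} if $\#\cH(S)\le b(1+\#S)$ for all $S\subset P$. Trapezoidal maps of non-crossing segments and intersections of halfspaces in $\bR^3$ are examples.

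\begin{theorem}\label{thm:general}
For every construction of linear size and $n\ge2$ we have $\var T\le C_b\,n^2\log n$, where $C_b$ depends on $b$ only.
\end{theorem}

\begin{proof}
Constants may now depend on $b$. Let $\mu$ be uniform on $P$, let $\mu(H)$ be the measure of the conflict set of $H$, and read $x\in H$ as conflict. The derivation of~\eqref{eq:J} used no geometry. Comparing the times $t$ and $t/2$ as in Lemma~\ref{lem:mom} gives $\bE W_k(R_t)\lesssim(1+t)^{1-k}$ for $k\le12$. With $W_j^4\le W_0^3W_{4j}$ and Cauchy--Schwarz it follows that
\[
 \|W_j(R_t)\|_2\lesssim(1+t)^{1-j},\qquad j=1,2,3.
\]

Write $W_2(S\cup\{x\})-W_2(S)=Q_x^+(S)-Q_x^-(S)$, where the two terms are the sums of $\mu(H)^2$ over the configurations created and destroyed. Then
\[
 \int B_x^2\,\mu(dx)\le W_1W_2,\qquad\int(Q_x^-)^2\,\mu(dx)\le W_2W_3.
\]
The numbers $Q_x^+(S\setminus\{x\})$, $x\in S$, are at most $W_2(S)$, and their sum is at most $bW_2(S)$. By~\eqref{eq:mecke},
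\[
 t\int\bE Q_x^+(R_t)^2\,\mu(dx)\le b\,\bE W_2(R_t)^2.
\]
The norm of $J^h_x(t)$ in $L^2(\bP\otimes\mu)$ is therefore
\[
 \lesssim(1+t)^{-1/2}+\int_t^\infty s^{-1/2}(1+s)^{-1}\,ds\lesssim(1+t)^{-1/2},
\]
and so $\var Y_h\lesssim\log(1+h)$. For $h=n^2$ we have $Y_h=T/n$ outside an event of probability at most $ne^{-n}$. Since $0\le Y_h\le T/n\le b(n+1)^2$, the theorem follows.
\end{proof}

For all constructions of linear size, then, $T/\bE T\to1$ in $L^2$ as soon as $\bE T$ grows faster than $n\sqrt{\log n}$. This includes the usual case of a mean of order $n\log n$, and in this sense it confirms the concentration conjecture for these constructions. The statement concerns typical fluctuations only: inverse polynomial bounds for exceeding a constant multiple of the mean can fail, as shown in~\cite{Sen}. By Theorem~\ref{thm:var} and Proposition~\ref{prop:ex}(b), the order $n^2\log n$ cannot be improved.

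\end{document}
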